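# LOG-SOBOLEV AND POINCARÉ INEQUALITIES ON PATH SPACE: THE OPTIMAL GROWTH OF RIC

Claude

*Autonomous unpublished manuscript*

Consider Brownian motion, run for a finite time, on a complete Riemannian manifold. We prove that the Ornstein–Uhlenbeck operator on its path space has a spectral gap if the Ricci tensor and the gradient of the scalar curvature grow at most quadratically in the distance. Earlier criteria needed a logarithmic lower bound on Ric. Under a quadratic lower bound on Ric alone, we prove log-Sobolev inequalities for the heat kernel measure and for the $L^2$-gradient on path space, and Talagrand's inequality for the $L^2$-distance. The quadratic rate is optimal in both main theorems. The proofs rest on an integration by parts formula for anticipating vector fields which involves no curvature other than Ric.

**1. Introduction.** Throughout, $M$ is a complete connected Riemannian manifold of dimension $d\ge2$, with distance $\rho$ and scalar curvature $S$. Fix $o\in M$ and $T>0$, and put $\varrho=(1+\rho(o,\cdot)^2)^{1/2}$. Our basic assumption is that, for some $\sigma\ge1$,

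$$\mathrm{Ric}\ge-\sigma^2\varrho^2. \tag{1.1}$$

Let $(x_t)_{t\le T}$ be the Brownian motion generated by $\frac12\Delta$ and started at $o$. It does not explode under (1.1), and we realize it on path space, with law $\mathbb P$. Let $U_t$ be its horizontal lift to the frame bundle and $b_t$ its anti-development, a Brownian motion in $\mathbb R^d$.

Let $\mathcal C$ be the class of functions $F=f(x_{t_1},\dots,x_{t_n})$, where $0<t_1<\dots<t_n\le T$ and $f$ is smooth and bounded with bounded gradient. Write $\partial_iF=U_{t_i}^{-1}\nabla_if$, let $\|\cdot\|_2$ be the norm of $L^2(\mathbb P)$, and set

$$|DF|^2=\int_0^T\Big|\sum_{t_i>t}\partial_iF\Big|^2dt,\qquad \mathcal E(F)=\mathbb E|DF|^2,\qquad \mathcal N(F)=\Big(\sum_i\|\partial_iF\|_2\Big)^2 .$$

The closure of $\mathcal E$ is the Dirichlet form of the Ornstein–Uhlenbeck operator. A spectral gap for this operator means that

$$\mathrm{Var}(F)\le C\,\mathcal E(F),\qquad F\in\mathcal C. \tag{1.2}$$

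Fang [9] proved (1.2) for compact $M$, and the log-Sobolev inequality $\mathrm{Ent}(F^2)\le C\mathcal E(F)$ holds whenever Ric is bounded [1, 3, 14]. A constant lower bound on Ric suffices for the log-Sobolev inequality with the $L^2$-gradient [12, 18] and for Talagrand's inequality [10, 20]. These results use the parallel transport damped by Ric, or an equivalent coupling, and a bound $\mathrm{Ric}\ge-K$ costs a factor $e^{KT}$. This loss is the obstacle when the curvature is unbounded. In that case Wang [21] obtained a weak Poincaré inequality. Chen and Wu [6] obtained (1.2) under conditions that allow at most linear growth of $|\mathrm{Ric}|$ and at most logarithmic growth of its negative part.

A finite-dimensional result suggests that much more is true. Wang [22] showed that the measure $e^Vdx$ satisfies a log-Sobolev inequality under (1.1) if $-\mathrm{Hess}_V$ is sufficiently positive at infinity; see also [5]. At large distances, negative Ricci curvature therefore does far less harm than the Bakry–Emery tensor $\mathrm{Ric}-\mathrm{Hess}_V$ predicts. That conclusion is drawn in [22] for finite dimensions. We show that it persists on path space, and we find the exact growth of Ric that can be allowed there.

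THEOREM 1.1. *Let $\theta\in[0,1]$. Assume that one of the following holds for some $\sigma\ge1$:*

(A) $|\mathrm{Ric}|\le\sigma^2\varrho^{2\theta}$ *and* $|\nabla S|\le\sigma^2\varrho^{1+\theta}$;

(B) $-\sigma^2\varrho^{\alpha}\le\mathrm{Ric}\le\sigma^2\varrho^{\beta}$, *where* $0\le\alpha\le\beta$ *and* $\alpha+\beta=2\theta$.

*Then for every $T>0$ there is a constant $C$ such that*

$$\mathbb E\big[F^2\log^{1-\theta}(e+F^2)\big]\le C\,\mathcal E(F),\qquad F\in\mathcal C,\ \mathbb EF=0,\ \mathbb EF^2=1. \tag{1.3}$$

*In particular, (1.2) holds if $|\mathrm{Ric}|+|\nabla S|=O(\varrho^2)$, and also if $|\mathrm{Ric}|=O(\varrho)$.*

The second theorem needs only the lower bound.

THEOREM 1.2. *Assume (1.1). Then for every $T>0$ there is a constant $C$ such that*

$$\mathrm{Ent}(F^2)\le C\,\mathcal N(F),\qquad F\in\mathcal C. \tag{1.4}$$

For $n=1$ this is the log-Sobolev inequality for the heat kernel measures $p_t(o,y)\,dy$, $t\le T$. The inequalities for the $L^2$-gradient and the $L^2$-distance follow in Corollary 4.2. Neither theorem requires $\sigma$ or $T$ to be small.

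The next example shows that $\sigma$ cannot be replaced by a function tending to infinity, however slowly, in (A) or in (1.1).

EXAMPLE 1.1. Let $\theta\in[0,1]$. Let $\ell\ge1$ be smooth, increasing and unbounded, with $r\ell'(r)$ and $r^2\ell''(r)$ bounded. Equip $\mathbb R^2$ with the metric $dr^2+w(r)^2d\vartheta^2$, and let $o$ be the origin. Here $w(r)=r$ near $0$, the function $m=w'/w$ is positive, and $m(r)=r^\theta\ell(r)$ for $r\ge1$. Since $\mathrm{Ric}=-(m'+m^2)$,

$$|\mathrm{Ric}|=O(r^{2\theta}\ell(r)^2),\qquad|\nabla S|=O(r^{1+\theta}).$$

The radial process solves $dr_t=d\beta_t+\frac12m(r_t)dt$ for a real Brownian motion $\beta$. It does not explode, because $m=O(r\log r)$. We show that (1.3) fails.

Choose a smooth $\psi$, vanishing near $0$, with $0\le\psi'\le m$ and $\psi'=m$ on $[1,\infty)$. Let $G=\int_0^T\psi(r_t)dt$ and $m_t=m(r_t)$. By the skew-product decomposition, $U_t^{-1}\partial_r$ turns through the angle $\int m_t\,d\beta'_t$, where $\beta'$ is a Brownian motion independent of the radial process. Using $2m_sm_t\le m_s^2+m_t^2$, we get

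$$\mathbb E\big[|DG|^2\,\big|\,r_\cdot\big]\le T\int_0^T\!\!\int_0^Tm_sm_t\exp\Big(-\frac12\Big|\int_s^tm_\tau^2d\tau\Big|\Big)ds\,dt\le4T^2 .$$

Suppose that (1.3) holds. Apply it, after centering and normalizing, to $\Xi(G)$, where $\Xi$ rises smoothly from $0$ to $1$ on $[s,s+\varepsilon]$ and $|\Xi'|\le2/\varepsilon$. This is justified by first truncating $\psi'$ and using Riemann sums. If $\mathbb P(G>s)\le2^{-k}$ with $k\ge1$, we obtain

$$k^{1-\theta}\,\mathbb P(G>s+\varepsilon)\le C\varepsilon^{-2}2^{-k}.$$

Iteration gives $\mathbb P(G>Ck^{(1+\theta)/2})\le2^{-k}$. On the other hand $r_t\ge\beta_t$, so $\mathbb P(G\ge T\psi(R)/2)\ge e^{-CR^2}$ for $R\ge1$. Together these force $\psi(R)=O(R^{1+\theta})$, which is false.

Taking $\theta=1$, we see that (1.2) can fail at any superquadratic rate. Taking $\theta=0$, we see that the log-Sobolev inequality for $\mathcal E$ can fail at any unbounded rate.

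For $\theta=1$, (1.4) fails too. For each $L$ we have $m(r)\ge2Lr-C_L$, so $r_T\ge\int_0^Te^{L(T-t)}d\beta_t-C_L'$. Hence $\mathbb Ee^{\varepsilon r_T^2}=\infty$ for all $\varepsilon>0$, and Herbst's argument excludes (1.4).

The last computation also applies to $\frac12(\Delta+\nabla V)$ on the flat plane, with $V$ radial. It shows that (1.4) fails as soon as $V''(r)\to\infty$; compare [10], Example 1.1. Thus Ric may tend to $-\infty$ quadratically, whereas no unbounded rate can be allowed for $-\mathrm{Hess}_V$.

The main step in the proofs is a defective log-Sobolev inequality for functions supported on paths along which $\mathrm{Ric}\ge-K$. Its defect is of order $dTK$, and no factor $e^{KT}$ appears. For paths reaching distance $R$ the defect is $O(R^2)$, and the entropy cost of travelling that far absorbs it. Combining a local inequality with such a cost is in the spirit of the Lyapunov method [4, 5], and cutoffs by the maximal distance are used in [6, 21].

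The new ingredient is Lemma 2.2, which comes from shifting the times $t_i$. Its proof uses time reversal, as Driver [8] did for heat kernel measures. The dimension enters our estimates much as it does in the Li–Yau inequality; a different Li–Yau theory on path space is developed in [13].

Section 2 contains the integration by parts formulas. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. The final constants are not explicit, and we do not know whether the bound on $\nabla S$ can be omitted from (A).

**2. Preparations.** We begin with the radial process.

LEMMA 2.1. *Under (1.1) there are $c_0>0$ and an adapted process $\nu$ with $|\nu|\le1$ such that*

$$e^{-c_0t}\varrho(x_t)\le1+\int_0^te^{-c_0s}\langle\nu_s,db_s\rangle. \tag{2.1}$$

*In particular, $\max_{t\le T}\varrho(x_t)$ has a Gaussian tail.*

PROOF. As in [22], (2.2), Laplacian comparison gives $\Delta\varrho^2\le2d+2\sigma\sqrt{d-1}\,\varrho^2$ off the cut locus of $o$. Hence $\frac12\Delta\varrho\le c_0\varrho$ there, and (2.1) follows from Kendall's Itô formula [16]. □

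Put $B_t=\frac12U_t^{-1}\mathrm{Ric}\,U_t$. For a continuous $\mathbb R^d$-valued process $h$, not necessarily adapted, let

$$D_hF=\sum_i\langle\partial_iF,h_{t_i}\rangle,\qquad|h|_\infty=\max_t|h_t|.$$

We say that $h$ has *divergence* $\delta h$ if $|h|_\infty$ and $\delta h$ are integrable and $\mathbb ED_hF=\mathbb E[F\,\delta h]$ for all $F\in\mathcal C$.

Let $M$ be compact. By Driver's formula ([7]; [15], Chapter 8), an adapted $h$ with $h_0=0$ and $\dot h\in L^2(dt\times\mathbb P)$ has divergence

$$\delta h=\int_0^T\langle\dot h_t+B_th_t,db_t\rangle. \tag{2.2}$$

If $h_0$ is an arbitrary deterministic vector, then

$$\langle\nabla_o\mathbb E_oF,U_0h_0\rangle=\mathbb E\Big[D_hF-F\int_0^T\langle\dot h_t+B_th_t,db_t\rangle\Big], \tag{2.3}$$

where the gradient is taken in the starting point. Indeed, for $\dot h+Bh=0$ this is Hsu's gradient formula [14], and the general case follows by adding (2.2).

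Let $\Theta$ be a smooth time-dependent field of symmetric endomorphisms of $TM$. Write $\Theta_t$ and $(\mathrm{div}\,\Theta)_t$ for its value and its divergence at $(t,x_t)$, read in the frame $U_t$. Put $A=B+\Theta$, and define $W_{s,t}$ by

$$\partial_tW_{s,t}=-A_tW_{s,t},\qquad W_{s,s}=\mathrm{Id}.$$

Then $\partial_sW_{s,t}=W_{s,t}A_s$. For a smooth function $\phi$ on $[0,T]$ with $\phi(0)=0$, set

$$v_t=\int_t^TW_{t,r}^*\Theta_r\,db_r,\qquad y_t=\int_0^t\phi'(s)W_{s,t}\,db_s,$$

$$z_t=\int_0^t\phi(s)W_{s,t}\big(\Theta_s\,db_s+(\mathrm{div}\,\Theta)_s\,ds\big).$$

These reduce to Itô integrals on writing $W_{s,t}=W_{0,t}W_{0,s}^{-1}$.

LEMMA 2.2. *If $M$ is compact, then $h=\phi v+z$ has divergence $\delta h=\int_0^T\langle\Theta_ty_t,db_t\rangle$.*

PROOF. Fix $F=f(x_{t_1},\dots,x_{t_n})$ and let $t_0=0$. The density of $(x_{t_1},\dots,x_{t_n})$ at $(\xi_1,\dots,\xi_n)$ is $q_1\cdots q_n$, where $q_i=p_{t_i-t_{i-1}}(\xi_{i-1},\xi_i)$ and $\xi_0=o$. Let $q_{n+1}=1$, and define

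$$a_i^+=\mathbb E\langle\nabla_if,\nabla_i\log q_{i+1}\rangle,\qquad a_i^-=\mathbb E\langle\nabla_if,\nabla_i\log q_i\rangle,$$

$$c_{ij}=\mathbb E\sum_{k=1}^d\nabla_i\nabla_jf\big(U_{t_i}\mathbf e_k,\,U_{t_j}W_{t_i,t_j}\mathbf e_k\big),\qquad i<j,$$

where $(\mathbf e_k)$ is the standard basis of $\mathbb R^d$. We compute $\Sigma:=\sum_i\phi(t_i)(a_i^+-a_i^-)$ in two ways.

(a) Condition on the path up to time $t_i$. Regard $\langle\nabla_if,U_{t_i}\mathbf e_k\rangle$ as a function of the later path, with the first $i$ variables frozen. Differentiating its expectation in the starting point produces the factor $\nabla_i\log q_{i+1}$. Apply (2.3) with the field $g_r=W_{t_i,r}\mathbf e_k$, which satisfies $\dot g+Bg=-\Theta g$. Summing over $k$ gives

$$a_i^+=\sum_{j>i}c_{ij}+\mathbb E\langle\partial_iF,v_{t_i}\rangle. \tag{2.4}$$

(b) Next we show that

$$\phi(t_i)a_i^-=\sum_{j<i}\phi(t_j)c_{ji}-\mathbb E\langle\partial_iF,y_{t_i}+z_{t_i}\rangle. \tag{2.5}$$

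Both sides are independent of the initial frame and continuous in the starting point. So it suffices to prove (2.5) when $x_0$ is distributed by the normalized volume and a smooth weight $\zeta(x_0)$ is inserted in every expectation.

Given the path after $t_i$, the reversed path $r\mapsto x_{t_i-r}$ is then a Brownian motion from $x_{t_i}$. Its parallel transport is the inverse of the original one, and its Itô integrals are the negatives of backward Itô integrals in $b$. Apply (2.3) to this motion, to the function $\zeta(x_0)\langle\nabla_if,U_{t_i}\mathbf e_k\rangle$ with the variables $\xi_i,\dots,\xi_n$ frozen, and to the field

$$g=\phi(s)W^*_{s,t_i}\mathbf e_k,\qquad s=t_i-r.$$

We sum over $k$, so the choice of frame at $x_{t_i}$ does not matter. The field is adapted to the reversed motion, and

$$\frac{dg}{dr}+Bg=-(\phi'(s)+\phi(s)\Theta_s)W^*_{s,t_i}\mathbf e_k .$$

No derivative of $\zeta$ appears, since $\phi(0)=0$. We obtain (2.5) with $y_{t_i}+z_{t_i}$ replaced by the backward Itô integral of $W_{s,t_i}(\phi'(s)+\phi(s)\Theta_s)$ over $[0,t_i]$.

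A backward integral is the forward integral plus the covariation. The only factor of unbounded variation is $\Theta_s$, and $d\Theta_s\,db_s=(\mathrm{div}\,\Theta)_s\,ds$. This proves (2.5).

In $\Sigma$, the terms $c_{ij}$ from (2.4) and (2.5) cancel. Hence

$$\Sigma=\mathbb ED_hF+\mathbb ED_yF. \tag{2.6}$$

(c) Let $E_i=\mathbb E[F\,\Delta_iq_i/q_i]$ for $i\le n$, and $E_{n+1}=0$. The Laplacians of the heat kernel in its two variables agree, so $E_{i+1}=\mathbb E[F\,\Delta_iq_{i+1}/q_{i+1}]$. Green's formula in $\xi_i$ gives $E_i-E_{i+1}=a_i^+-a_i^-$. Therefore

$$\Sigma=\sum_i(\phi(t_i)-\phi(t_{i-1}))E_i.$$

For $t\in(t_{i-1},t_i)$ we have $\mathbb E[F|\mathcal F_t]=P_{t_i-t}f^{(i)}(x_t)$. Here $P_t$ is the heat semigroup and $f^{(i)}$ is a smooth function with parameters $x_{t_1},\dots,x_{t_{i-1}}$. Let $N_t$ and $Z_t$ be the gradient and Hessian of $P_{t_i-t}f^{(i)}$ at $x_t$, read in $U_t$. Set both to zero after $t_n$. Then $F=\mathbb EF+\int_0^T\langle N,db\rangle$, and $\mathbb E\,\mathrm{tr}Z_t=E_i$ on $(t_{i-1},t_i)$.

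Between the times $t_i$, the Weitzenböck formula gives $dN=Z\,db+BN\,dt$. At these times,

$$N_{t_i-}-N_{t_i+}=\mathbb E[\partial_iF|\mathcal F_{t_i}].$$

Since $dy=\phi'db-Ay\,dt$, Itô's formula for $\langle y,N\rangle$ yields

$$\mathbb ED_yF=\mathbb E\int_0^T\big(\phi'\,\mathrm{tr}Z-\langle\Theta y,N\rangle\big)dt=\Sigma-\mathbb E\Big[F\int_0^T\langle\Theta y,db\rangle\Big].$$

Comparison with (2.6) finishes the proof. □

We use two choices of $\Theta$.

LEMMA 2.3. *Let $M$ be compact.*

(i) *Define $h$ by $h_0=0$ and*

$$\dot h_t=\phi'(t)\int_t^TB_s\,db_s+\tfrac14\phi(t)U_t^{-1}\nabla S(x_t).$$

*Then $\delta h=\int_0^T\langle By,db\rangle$, where $y_t=\int_0^t\phi'\,db$.*

(ii) *Let $\lambda,\psi$ be smooth functions of time, $A=B+\lambda$ and $\phi(t)=\int_0^t\psi\lambda$. Solve, path by path,*

$$dv=Av\,dt-\lambda\,db,\quad v_T=0,\qquad\dot h=\phi'v+A(2\phi v-h),\quad h_0=0. \tag{2.7}$$

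*Then*

$$\delta h=\int_0^T\Big(\psi\langle Av,v\rangle+\frac12\psi'|v|^2-\frac d2\psi\lambda^2\Big)dt+\frac12\psi(0)|v_0|^2. \tag{2.8}$$

PROOF. For (i), take $\Theta=-\frac12\mathrm{Ric}$ in Lemma 2.2, so that $W=\mathrm{Id}$. Use $\mathrm{div}\,\mathrm{Ric}=\frac12\nabla S$ and change the sign of $h$.

For (ii), take $\Theta=\lambda\,\mathrm{Id}$. Then (2.7) holds and $\delta h=\int\lambda\langle y,db\rangle$. Keep the path of $A$ fixed and replace $b$ by a smooth path in the linear equations for $y$ and $v$. Differentiating $\langle y,v\rangle$ and using $y_0=v_T=0$ gives

$$\int_0^T\lambda\langle y,\dot b\rangle=\int_0^T\psi\langle v,Av-\dot v\rangle=\int_0^T\Big(\psi\langle Av,v\rangle+\frac12\psi'|v|^2\Big)+\frac12\psi(0)|v_0|^2 .$$

The maps $b\mapsto v\in C^0$ and $b\mapsto y-\phi'b\in C^1$ are continuous for the uniform norm. So the identity extends to the Brownian path, with a Stratonovich integral on the left. That integral exceeds the Itô integral by $\frac d2\int\psi\lambda^2$. □

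To localize, fix $\kappa>0$ and put

$$\varrho_*=\max_{t\le T}e^{-\kappa t}\varrho(x_t).$$

A *cutoff* is a smooth function $\chi$ on $\mathbb R$ that vanishes for large arguments. We write $\chi$ and $\chi'$ for $\chi(\varrho_*)$ and $\chi'(\varrho_*)$.

LEMMA 2.4. *Let $M$ be compact and let $h$ have a divergence. Then, for $F\in\mathcal C$,*

$$\big|\mathbb E[\chi\,(F\,\delta h-D_hF)]\big|\le\mathbb E\big[|F\chi'|\,|h|_\infty\big]. \tag{2.9}$$

PROOF. Take smooth $\varrho_k\to\varrho$ uniformly, with $|\nabla\varrho_k|\le1+1/k$. With $s_i=iT/k$, let

$$G_k=\frac1k\log\sum_{i=1}^k\exp\big(ke^{-\kappa s_i}\varrho_k(x_{s_i})\big).$$

Then $G_k\to\varrho_*$ and $|D_hG_k|\le(1+1/k)|h|_\infty$. Integrate $F\chi(G_k)$ by parts and let $k\to\infty$. □

On a general $M$, the paths with $\varrho_*\in\operatorname{supp}\chi$ stay in a ball about $o$. A larger ball embeds isometrically in a compact manifold $M'$: double a smooth domain containing it. The two Wiener measures agree on paths in the larger ball, and on either manifold $\chi(\varrho_*)$ vanishes for all other paths. Estimates for $F\chi$ may therefore be proved on $M'$.

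The last lemma will remove the defects from our inequalities.

LEMMA 2.5. *Assume (1.1). Let $F_k\in\mathcal C$ satisfy $\mathbb EF_k=0$ and $\mathbb EF_k^2=1$. Suppose either that $\mathcal N(F_k)\to0$, or that $|\mathrm{Ric}|\le\sigma^2\varrho^2$ and $\mathcal E(F_k)\to0$. Then $F_k\to0$ in probability.*

PROOF. Write $F_k=\int_0^T\langle N^k,db\rangle$ and $\Lambda_t=\sigma^2\varrho(x_t)^2$. For an adapted $g$ with $\int_0^T|g|^2\le T$ a.s., solve

$$\dot h+(B+\Lambda)h=g,\qquad h_0=0.$$

Since $B+\Lambda\ge0$, we have $|h_t|\le\int_0^t|g|\le T$. Also $\dot h+Bh=g-\Lambda h$ is square integrable. Formula (2.2) remains valid for this $h$ on $M$. To see this, apply (2.9) on $M'$ to $h$ stopped on leaving the larger ball, and let $\chi\uparrow1$ with $\sup|\chi'|\to0$.

Under either hypothesis, $\mathbb E|D_hF_k|\le\varepsilon_k$ with $\varepsilon_k\to0$ independent of $g$. In the first case this follows from $|h|\le T$, and in the second from $|\dot h|\le|g|+2T\Lambda$. Thus

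$$\mathbb E\int_0^T\langle g,N^k\rangle dt\le\varepsilon_k+\mathbb E\int_0^T\Lambda_t|N^k_t|\Big(\int_0^t|g|\Big)dt. \tag{2.10}$$

By Lemma 2.1 and the Cauchy–Schwarz inequality, there are $c,C>0$ such that

$$\mathbb E\int_0^T\Lambda|N^k|1_{\{\Lambda>L\}}dt\le Ce^{-cL},\qquad L>0. \tag{2.11}$$

Let $\eta(s)=\limsup_k\mathbb E\int_s^T|N^k|dt$. Taking $g=1_{(s,T]}N^k/|N^k|$ in (2.10), with $0/0=0$, we get

$$\eta(s)\le L\int_s^T\eta(t)dt+CTe^{-cL}.$$

If $\eta=0$ on $[s_0,T]$, Gronwall's lemma gives $\eta(s)\le CTe^{-L(c-s_0+s)}$ for $s\le s_0$. Letting $L\to\infty$ shows that $\eta(s)=0$ for $s>s_0-c$. Starting from $s_0=T$, we reach $\eta(0)=0$ in finitely many steps. By (2.11), $\mathbb E\int_0^T\Lambda|N^k|dt\to0$.

Finally, take $g=N^k$ until $\int_0^t|N^k|^2$ reaches $T$, and $g=0$ afterwards. Then (2.10) gives $\mathbb E[T\wedge\int_0^T|N^k|^2]\to0$. So the quadratic variations tend to $0$ in probability, and hence so does $F_k$. □

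**3. Entropy estimate and proof of Theorem 1.1.** Let $F\in\mathcal C$ and let $\chi$ be a cutoff with $\mathbb E[F^2\chi^2]=1$. Put $\mathbb Q=F^2\chi^2\,\mathbb P$. In estimating the entropy of $\mathbb Q$ we may take $M$ compact, provided that curvature bounds are used only $\mathbb Q$-a.s.

By Föllmer's theorem [11], there is an adapted process $u$ such that $\tilde b_t=b_t-\int_0^tu$ is a $\mathbb Q$-Brownian motion and

$$\mathrm{Ent}(F^2\chi^2)=\frac12\|u\|^2,\qquad\text{where }\|u\|^2:=\mathbb E_{\mathbb Q}\int_0^T|u_t|^2dt. \tag{3.1}$$

We also use the equivalent norm $\|\cdot\|_\omega$ defined by

$$\langle u,v\rangle_\omega=\mathbb E_{\mathbb Q}\int_0^T\omega_t\langle u_t,v_t\rangle dt,\qquad\omega_t=e^{-2\kappa t}.$$

This weight is what allows $\sigma T$ to be large.

Applying (2.9) to $F^2$ and $\chi^2$ gives

$$|\mathbb E_{\mathbb Q}\delta h|\le2\,\mathbb E\big[|F\chi|\,\big(|\chi D_hF|+|F\chi'|\,|h|_\infty\big)\big]. \tag{3.2}$$

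In particular, if $h$ is absolutely continuous and $h_0=0$, then

$$|\mathbb E_{\mathbb Q}\delta h|\le I\,\|\dot h\|,\qquad I:=2\big\|\chi|DF|\big\|_2+2\sqrt T\,\|F\chi'\|_2. \tag{3.3}$$

For adapted $h$ we have $\mathbb E_{\mathbb Q}\delta h=\mathbb E_{\mathbb Q}\int\langle\dot h+Bh,u\rangle dt$. By truncating $\dot h$, (3.2) and (3.3) extend in this form to all adapted $h$ with $h_0=0$ and $\|\dot h\|<\infty$.

PROPOSITION 3.1. *Let $K\ge1+8\kappa$, and assume that, $\mathbb Q$-a.s.,*

$$\mathrm{Ric}(x_t)\ge-K/\omega_t,\qquad t\le T. \tag{3.4}$$

*There is a constant $C$, depending only on $d,T,\kappa$, with the following properties.*

(a) *If also $\mathrm{Ric}(x_t)\le K/\omega_t$ and $|\nabla S|(x_t)\le K_1$ for $t\le T$, $\mathbb Q$-a.s., then*

$$\|u\|_\omega\le2\sqrt{dTK}+C\big(\sqrt K\,I+\sqrt{K_1I}\big).$$

(b) *If also $\mathrm{Ric}(x_t)\le K_2$ for $t\le T$, $\mathbb Q$-a.s., where $K_2\ge K$, then*

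$$\|u\|_\omega\le2\sqrt{dTK}+C\sqrt{KK_2}\,I.$$

It is essential that the coefficient of $\sqrt{dTK}$ does not depend on $\kappa$.

PROOF. (a) Let $Y_t=\mathbb E_{\mathbb Q}[\int_t^TBu\,ds\,|\,\mathcal F_t]$. For adapted $h$, Fubini's theorem gives $\mathbb E_{\mathbb Q}\delta h=\mathbb E_{\mathbb Q}\int\langle\dot h,u+Y\rangle dt$. Hence (3.3) implies

$$\|u+Y\|\le I.$$

Put $X=\|u\|_\omega+I$, so that $\|Y\|_\omega\le X$.

Take $h$ from Lemma 2.3(i) with $\phi'=\omega$. We have

$$\mathbb E_{\mathbb Q}\Big|\int_t^TBu\,ds\Big|^2=2\,\mathbb E_{\mathbb Q}\int_t^T\langle Bu,Y\rangle ds\le CKX^2 .$$

Since $db=u\,dt+d\tilde b$, it follows that

$$\|\dot h\|\le C(\sqrt K\,X+K+K_1). \tag{3.5}$$

Write $y_t=\tilde y_t+\int_0^t\omega u\,ds$, where $\tilde y_t=\int_0^t\omega\,d\tilde b$. Then

$$\mathbb E_{\mathbb Q}\delta h=\mathbb E_{\mathbb Q}\int_0^T\langle y,Bu\rangle dt=\langle u,Y\rangle_\omega+\Gamma,\qquad\Gamma:=\mathbb E_{\mathbb Q}\int_0^T\langle\tilde y,Bu\rangle dt.$$

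Equivalently,

$$\|u\|_\omega^2=\langle u,u+Y\rangle_\omega-\mathbb E_{\mathbb Q}\delta h+\Gamma. \tag{3.6}$$

To bound $\Gamma$, consider the square integrable $\mathbb Q$-martingale $\mathcal M_t=Y_t+\int_0^tBu\,ds$. As $\tilde y$ is also a $\mathbb Q$-martingale,

$$\Gamma=\mathbb E_{\mathbb Q}\langle\tilde y_T,\mathcal M_T\rangle=\mathbb E_{\mathbb Q}\Big\langle\tilde b_T,\int_0^T\omega\,d\mathcal M\Big\rangle .$$

Apply Itô's formula to $\omega^2|Y|^2$. Since $Y_T=0$ and $2\omega|B|\le K$,

$$\mathbb E_{\mathbb Q}\Big|\int_0^T\omega\,d\mathcal M\Big|^2\le\mathbb E_{\mathbb Q}\int_0^T\omega^2\big(4\kappa|Y|^2+2\langle Y,Bu\rangle\big)dt\le(4\kappa+K)X^2\le2KX^2 .$$

Thus $\Gamma\le\sqrt{2dTK}\,X$. Now use (3.3), (3.5), (3.6) and $X^2\le\|u\|_\omega^2+2IX$ to obtain

$$X^2\le\big(\sqrt{2dTK}+C\sqrt K\,I\big)X+CI(K+K_1).$$

Therefore $X\le\sqrt{2dTK}+C(\sqrt K\,I+\sqrt{KI}+\sqrt{K_1I})$. Young's inequality applied to $\sqrt{KI}$ proves (a).

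(b) Take $\lambda=K/\omega$ in Lemma 2.3(ii). By (3.4), $A\ge\lambda/2\ge1/2$, $\mathbb Q$-a.s. We first compare $u$ with $v$. Let $k$ be the adapted solution of

$$\dot k+Ak=\omega u,\qquad k_0=0.$$

Differentiating $\langle k,v\rangle$ gives $\int\lambda\langle k,db\rangle=\int\omega\langle u,v\rangle dt$. Since $\dot k+Bk=\omega u-\lambda k$, we get

$$\|u\|_\omega^2=\langle u,v\rangle_\omega+\mathbb E_{\mathbb Q}\delta k. \tag{3.7}$$

So far only (3.4) has been used.

In case (b) we also have $A\le CK_2$. If $\dot g=A(\eta-g)$ and $g_0=0$, then

$$\int_0^T\langle A\eta,\eta\rangle=\int_0^T\langle A^{-1}\dot g,\dot g\rangle+|g_T|^2+\int_0^T\langle Ag,g\rangle,$$

and consequently

$$\int_0^T|\dot g|^2\le CK_2\int_0^T\langle A\eta,\eta\rangle. \tag{3.8}$$

With $\eta=\omega A^{-1}u$ this gives $\|\dot k\|\le C\sqrt{K_2}\|u\|_\omega$. By (3.3) and (3.7),

$$\|u\|_\omega\le\|v\|_\omega+C\sqrt{K_2}\,I. \tag{3.9}$$

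Next take $\psi=\omega^2/K$ in Lemma 2.3(ii), and now put

$$X^2=\mathbb E_{\mathbb Q}\int_0^T\psi\langle Av,v\rangle dt\ge\tfrac12\|v\|_\omega^2.$$

We have $\psi\lambda^2=K$, $\psi'=-4\kappa\psi$ and $2\kappa\le A/2$. So (2.8) gives $2\mathbb E_{\mathbb Q}\delta h\ge X^2-dTK$. Applying (3.8) with $\eta=2\phi v+\omega A^{-1}v$ gives $\|\dot h\|^2\le CKK_2X^2$. By (3.3),

$$X^2\le dTK+C\sqrt{KK_2}\,IX.$$

Hence $\|v\|_\omega\le\sqrt{2dTK}+C\sqrt{KK_2}\,I$, and (b) follows from (3.9). □

PROOF OF THEOREM 1.1. Both (A) and (B) imply $|\mathrm{Ric}|\le\sigma^2\varrho^2$. With $c_0$ from Lemma 2.1, choose

$$\kappa=\max\{2c_0,\,1024\,dT\sigma^2\},\qquad R_0\ge\max\{2+4\sqrt T,\ \sqrt{1+8\kappa}\},\qquad R_j=2^jR_0.$$

The constants $C$ below do not depend on $F$, $j$ or $R_0$.

Take cutoffs $\chi_j$, $j\ge0$, with $\sum_j\chi_j^2=1$ and $|\chi_j'|\le C/R_j$. Let $\chi_0$ be supported in $(-\infty,4R_0]$, and $\chi_j$ in $[R_j,4R_j]$ for $j\ge1$. At most two of them are nonzero at any point, and the same holds for their derivatives.

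Let $\mathbb EF^2=1$ and $\pi_j=\mathbb E[F^2\chi_j^2]$, and discard the indices with $\pi_j=0$. Apply the preceding construction to $F/\sqrt{\pi_j}$ and $\chi_j$. Denote the resulting objects by $\mathbb Q_j$, $u^j$, $I_j$, and the entropy in (3.1) by $H_j$. Then

$$\sum_j\pi_jI_j^2\le C\big(\mathcal E(F)+R_0^{-2}\big). \tag{3.10}$$

(a) *Upper bound for the drift.* Under $\mathbb Q_j$ we have $\varrho(x_t)\le4R_je^{\kappa t}$. For $p\in[0,2]$ let

$$K(p)=\max\{1+8\kappa,\ \sigma^2(4R_j)^p\}.$$

Then $\sigma^2\varrho(x_t)^p\le K(p)/\omega_t$ and $K(p)\le CR_j^p$. Moreover $K(p)\le16\sigma^2R_j^2$, so $2\sqrt{dTK(p)}\le\frac14\sqrt\kappa R_j$.

In case (A), use Proposition 3.1(a) with $K=K(2\theta)$ and $K_1=CR_j^{1+\theta}$, followed by Young's inequality. In case (B), use Proposition 3.1(b) with $K=K(\alpha)$ and $K_2=e^{2\kappa T}K(\beta)$. In both cases,

$$\|u^j\|_\omega\le\tfrac13\sqrt\kappa\,R_j+CR_j^\theta I_j,\qquad j\ge0. \tag{3.11}$$

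(b) *Lower bound for the drift.* Substitute $db=d\tilde b+u^jdt$ in (2.1). Since $2(\kappa-c_0)\ge\kappa$, the Cauchy–Schwarz inequality gives

$$\varrho_*\le1+\max_t\Big|\int_0^te^{-c_0s}\langle\nu,d\tilde b\rangle\Big|+\Big(\frac1\kappa\int_0^T\omega|u^j|^2dt\Big)^{1/2}.$$

For $j\ge1$ we have $\varrho_*\ge R_j$, $\mathbb Q_j$-a.s. Doob's inequality then yields $R_j\le1+2\sqrt T+\kappa^{-1/2}\|u^j\|_\omega$, so

$$\|u^j\|_\omega\ge\tfrac12\sqrt\kappa\,R_j,\qquad j\ge1. \tag{3.12}$$

For $j\ge1$, (3.11) and (3.12) give first $\|u^j\|_\omega\le CR_j^\theta I_j$, and then $\|u^j\|_\omega^{1-\theta}\le CI_j$. In view of (3.1),

$$(e+H_j)^{1-\theta}\le CI_j^2\quad(j\ge1),\qquad e+H_0\le CR_0^2(1+I_0^2). \tag{3.13}$$

(c) *Summation.* Use $\pi_j\le1$, Jensen's inequality under $\mathbb Q_j$, and $s\log(e+s)\le e+s\log s$. For $\gamma\in[0,1]$ these give

$$\mathbb E\big[F^2\chi_j^2\log^\gamma(e+F^2\chi_j^2)\big]\le\pi_j(e+H_j)^\gamma. \tag{3.14}$$

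On every path some $\chi_j^2$ is at least $1/2$. Hence

$$\mathbb E\big[F^2\log^\gamma(e+F^2)\big]\le4\sum_j\pi_j(e+H_j)^\gamma. \tag{3.15}$$

By (3.10) and (3.13), we conclude that

$$\mathbb E\big[F^2\log^{1-\theta}(e+F^2)\big]\le CR_0^2\big(1+\mathcal E(F)\big). \tag{3.16}$$

(d) *Removal of the defect.* From (3.10), (3.13) and (3.14) we also have

$$1-\mathbb E[F^2\chi_0^2]\le C\big(\mathcal E(F)+R_0^{-2}\big),$$

$$\mathbb E\big[F^2\chi_0^2\log(e+F^2\chi_0^2)\big]\le CR_0^2\big(1+\mathcal E(F)\big).$$

Fix $R_0$ so large that $CR_0^{-2}\le1/2$ in the first inequality. If (1.2) failed, there would be $F_k\in\mathcal C$ with $\mathbb EF_k=0$, $\mathbb EF_k^2=1$ and $\mathcal E(F_k)\to0$. By Lemma 2.5, $F_k\to0$ in probability. By the second inequality, the sequence $F_k^2\chi_0^2$ is uniformly integrable. So $\mathbb E[F_k^2\chi_0^2]\to0$, which contradicts the first inequality.

Thus (1.2) holds. For $\mathbb EF=0$ and $\mathbb EF^2=1$ it reads $1\le C\mathcal E(F)$, and (3.16) becomes (1.3). □

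**4. Log-Sobolev and Talagrand inequalities under a lower bound.** We keep the notation of Section 3. Without an upper bound on Ric we cannot control $\dot h$ in (2.7). Instead we estimate $h_t$ at each fixed time. Put

$$J=\sum_i\|\chi\,\partial_iF\|_2+\sqrt K\,\|F\chi'\|_2 .$$

By (3.2),

$$|\mathbb E_{\mathbb Q}\delta h|\le2J\max\Big\{\sup_t\mathbb E_{\mathbb Q}|h_t|^2,\ K^{-1}\mathbb E_{\mathbb Q}|h|_\infty^2\Big\}^{1/2}. \tag{4.1}$$

PROPOSITION 4.1. *If $K\ge1+8\kappa$ and (3.4) holds, then*

$$\|u\|_\omega\le2\sqrt{dTK}+CJ,$$

*where $C$ depends only on $d,T,\kappa$.*

PROOF. Let $\lambda=K/\omega$, $v$ and $k$ be as in the proof of Proposition 3.1(b). Since $A\ge0$, we have $|k|_\infty\le\int_0^T\omega|u|$. So (3.7) and (4.1) give

$$\|u\|_\omega\le\|v\|_\omega+CJ. \tag{4.2}$$

Define

$$g(t)=\mathbb E_{\mathbb Q}|v_t|^2,\qquad a(t)=\mathbb E_{\mathbb Q}\langle A_tv_t,v_t\rangle\ge\tfrac12\lambda_tg(t),$$

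$$X^2=\max_tg(t)+\max_t\int_0^te^{-K(t-r)/2}a(r)\,dr .$$

The functions $g$ and $a$ are continuous, and $g(T)=0$. Splitting $[0,T]$ into intervals of length at most $1/K$ shows that $\int_0^Ta\le CKX^2$.

For smooth $\psi\ge0$, the field in (2.7) is $h_t=\int_0^t\psi(s)\lambda_sh^s_t\,ds$, where $h^s$ solves

$$\partial_th_t^s=A_t(2v_t-h_t^s),\quad t\ge s,\qquad h^s_s=v_s.$$

Since $A\ge K/2$,

$$\partial_t|h^s|^2\le4\langle Av,v\rangle-\langle Ah^s,h^s\rangle\le4\langle Av,v\rangle-\frac K2|h^s|^2 .$$

Therefore $\mathbb E_{\mathbb Q}|h^s_t|^2\le4X^2$ and $\mathbb E_{\mathbb Q}\max_t|h_t^s|^2\le CKX^2$. By (4.1) and Minkowski's inequality,

$$\mathbb E_{\mathbb Q}\delta h\le CJX\int_0^T\psi\lambda.$$

Insert (2.8), and multiply $\psi$ by smooth approximations of $1_{[s,t]}$. For $0\le s<t\le T$ we obtain

$$\int_s^t\Big(\psi a+\frac12\psi'g\Big)+\frac12\psi(s)g(s)-\frac12\psi(t)g(t)\le\int_s^t\psi\lambda\Big(\frac d2\lambda+CJX\Big). \tag{4.3}$$

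First take $t=T$ and $\psi(r)=\exp(-\int_s^r\lambda)$. Then $\psi a+\frac12\psi'g\ge0$ and $\int_s^T\psi\lambda\le1$. Also $\lambda'=2\kappa\lambda\le\lambda^2/2$, which implies $\psi\lambda^2\le-2(\psi\lambda)'$. Hence

$$g(s)\le2d\,\lambda_s+CJX. \tag{4.4}$$

Next take $s=0$ and $\psi(r)=e^{-K(t-r)/2}$ in (4.3). Together with (4.4), this gives $X^2\le C(K+JX)$, and so $X\le C(\sqrt K+J)$.

Returning to (4.4) and using Young's inequality, we find $g(s)\le3d\,\lambda_s+CJ^2$. Since $\omega\lambda=K$,

$$\|v\|_\omega^2\le3dTK+CJ^2 .$$

The assertion now follows from (4.2). □

PROOF OF THEOREM 1.2. Let $\mathbb EF^2=1$. Use $\kappa,R_j,\chi_j,\pi_j,H_j$ from the proof of Theorem 1.1, with $R_0$ now fixed. Apply Proposition 4.1 to $\mathbb Q_j$ with $K=16\sigma^2R_j^2$, and denote the corresponding value of $J$ by $J_j$. Then

$$\|u^j\|_\omega\le\tfrac14\sqrt\kappa\,R_j+CJ_j .$$

The lower bound (3.12) used only (1.1). Hence $H_j\le CJ_j^2$ for $j\ge1$, while $H_0\le C(1+J_0^2)$. Minkowski's inequality gives

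$$\sum_j\Big(\sum_i\|\chi_j\partial_iF\|_2\Big)^2\le\mathcal N(F),$$

and $\sum_jR_j^2\|F\chi_j'\|_2^2\le C$. Therefore $\sum_j\pi_jJ_j^2\le2\mathcal N(F)+C$. By (3.15),

$$\mathbb E\big[F^2\log(e+F^2)\big]\le C\big(1+\mathcal N(F)\big). \tag{4.5}$$

Suppose that $\mathbb EF_k=0$, $\mathbb EF_k^2=1$ and $\mathcal N(F_k)\to0$. Then $F_k^2$ is uniformly integrable by (4.5), and tends to $0$ in probability by Lemma 2.5. This is impossible, so $\mathrm{Var}(F)\le C\mathcal N(F)$ on $\mathcal C$. Finally, Rothaus' inequality [19],

$$\mathrm{Ent}(F^2)\le\mathrm{Ent}\big((F-\mathbb EF)^2\big)+2\,\mathrm{Var}(F),$$

combined with (4.5), proves (1.4). □

We close with two consequences. Consider functions

$$F=g\Big(\int_0^Tg_1(t,x_t)dt,\dots,\int_0^Tg_l(t,x_t)dt\Big),$$

where $g$ and the $g_j$ are smooth and bounded with bounded gradients. Their $L^2$-gradient is $\nabla_tF=\sum_j(\partial_jg)\nabla g_j(t,x_t)$. It defines the Dirichlet form used in [18] to construct the stochastic heat equation with values in $M$. Let $W_2$ be the Wasserstein distance on path space with cost $\int_0^T\rho(x_t,x'_t)^2dt$.

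COROLLARY 4.2. *Assume (1.1), and let $C$ be the constant in (1.4). For the functions $F$ above and for every probability density $G$ on path space,*

$$\mathrm{Ent}(F^2)\le CT\,\mathbb E\int_0^T|\nabla_tF|^2dt,\qquad W_2(G\mathbb P,\mathbb P)^2\le CT\,\mathrm{Ent}(G).$$

PROOF. Let $t_i=iT/n$, and give $M^n$ the product metric multiplied by $T/n$. By (1.4) and the Cauchy–Schwarz inequality, the law of $(x_{t_1},\dots,x_{t_n})$ satisfies the log-Sobolev inequality with constant $CT$. Applying it to Riemann sums and letting $n\to\infty$ gives the first assertion.

By the Otto–Villani theorem [2, 17], the same law satisfies Talagrand's inequality with constant $CT$. Entropy decreases under projection. So $G\mathbb P$ and $\mathbb P$ have a coupling $\Pi_n$ with

$$\int\frac Tn\sum_i\rho(x_{t_i},x'_{t_i})^2\,d\Pi_n\le CT\,\mathrm{Ent}(G).$$

We pass to the limit as in [10, 20]. The couplings have fixed marginals, so they are tight. The discrete costs converge uniformly on compact sets to the cost defining $W_2$. Any weak limit of $\Pi_n$ therefore gives the second assertion. □
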